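\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\def\L{\mathrm L}
\def\R{\mathrm R}
\def\X{\mathrm X}
\def\str#1{\mathbf{#1}}
\def\lexlt{<_{\mathrm{lex}}}
\def\lexleq{\leq_{\mathrm{lex}}}
\def\tleq{\trianglelefteq}
\def\tlt{\vartriangleleft}
\def\rI{\mathrel{I}}
\def\rO{\mathrel{O}}

\title{A short proof of the characterisation of\\ big Ramsey degrees of the generic partial order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Balko, Chodounsk\'y, Dobrinen, Hubi\v cka, Kone\v cn\'y, Vena and Zucker for the big Ramsey degrees of the generic partial order. The degrees count maximal chains of approximations of a finite order. The upper bound takes one application of the dual Ramsey theorem, and the lower bound needs only a pigeonhole principle for vertices.
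\end{abstract}

\section{Introduction}

Partial orders in this note are nonempty and countable, and $\binom{\str B}{\str A}$ is the set of embeddings $\str A\to\str B$. The arrow $\str C\longrightarrow(\str B)^{\str A}_{k,l}$ asserts that, however $\binom{\str C}{\str A}$ is coloured with $k$ colours, at most $l$ of them appear on $f\circ\binom{\str B}{\str A}$ for a suitable $f\in\binom{\str C}{\str B}$. The smallest $l$ for which $\str B\longrightarrow(\str B)^{\str A}_{k,l}$ holds for all finite $k$ is the \emph{big Ramsey degree} of $\str A$ in $\str B$. We study the \emph{generic partial order} $\str P$, the Fra\"\i ss\'e limit of the finite partial orders. All we need to know about $\str P$ is that it is countable and contains a copy of each countable partial order.

Exact big Ramsey degrees were found by Devlin~\cite{devlin} for the rationals and by Laflamme, Sauer and Vuksanovi\'c~\cite{lsv} for the Rado graph; see~\cite{survey} for later results. Hubi\v cka~\cite{hubicka} proved that the degrees of $\str P$ are finite. Their values were announced by Balko, Chodounsk\'y, Dobrinen, Hubi\v cka, Kone\v cn\'y, Vena and Zucker in~\cite{abstract}, and the same authors gave a complete proof in~\cite{full}. Our aim is a simpler proof of their theorem, which we now state.

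Let $\Sigma^*$ consist of the finite words over the ordered alphabet $\L<\X<\R$, and let $\lexlt$ be the lexicographic order. Following~\cite{hubicka}, put $u\prec v$ if some position $i<\min(|u|,|v|)$, called a \emph{witness}, satisfies $(u_i,v_i)=(\L,\R)$ and $u_j\leq v_j$ for all $j<i$. If $u\prec v\prec w$, the smaller of the two witnesses is a witness for $u\prec w$. So $(\Sigma^*,\preceq)$ is a partial order. Put $u\perp v$ if $u_i<v_i$ and $v_j<u_j$ for some common positions $i,j$. Two words are \emph{related} if they are $\preceq$-comparable or in the relation $\perp$.

\begin{definition}[\cite{abstract}]\label{def:type}
Let $S\subseteq\Sigma^*$ be finite, nonempty and closed under initial segments, and let its \emph{level} $S_i$ consist of its words of length $i$. Then $S$ is a \emph{poset-type} if each nonempty level $S_i$ is turned into $S_{i+1}$ by one of the following \emph{moves}. Here $u,v,w,z$ range over $S_i$.
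\begin{enumerate}
\item \textbf{Leaf}, at a word $w$ related to all other words of $S_i$. Discard $w$ and append $\X$ to the rest.
\item \textbf{Branching}, at any word $w$. Replace $w$ by $w\X$ and $w\R$, append $\X$ to each $z\lexlt w$, and append $\R$ to each $z$ with $w\lexlt z$.
\item \textbf{New $\perp$}, at unrelated words $v\lexlt w$ such that
\begin{itemize}[leftmargin=3em]
\item[(A)] $v\lexlt u\lexlt w$ implies $u\perp v$ or $u\perp w$.
\end{itemize}
Append $\R$ to $v$, to each $z$ with $v\lexlt z\lexlt w$ and $z\not\perp v$, and to each $z$ with $w\lexlt z$. Append $\X$ to the rest.
\item \textbf{New $\preceq$}, at unrelated words $v\lexlt w$ such that
\begin{itemize}[leftmargin=3em]
\item[(B1)] $u\lexlt v$ implies $u\preceq w$ or $u\perp v$,
\item[(B2)] $w\lexlt u$ implies $v\preceq u$ or $w\perp u$.
\end{itemize}
Append $\L$ to $v$ and to each $z\lexlt v$ with $z\not\perp v$. Append $\R$ to $w$ and to each $z$ with $w\lexlt z$ and $z\not\perp w$. Append $\X$ to the rest.
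\end{enumerate}
The discarded words are the \emph{leaves} of $S$ and form the set $L(S)$. The set of poset-types with $(L(S),\preceq)\cong\str Q$ is denoted by $T(\str Q)$.
\end{definition}

The four kinds of move exclude one another: they change the size of the level by $-1,1,0,0$, and only the last one appends $\L$. We require a move at the last nonempty level too, so that level is a single word. This is left implicit in~\cite{abstract}, but it is the convention under which types are counted in~\cite{full}. For instance, the two-element antichain has just two types, with leaves $\{\X\R,\R\X\X\}$ and $\{\X\R\X,\R\X\}$.

\begin{theorem}[Balko et al.~\cite{abstract,full}]\label{thm:main}
Each finite partial order $\str Q$ has big Ramsey degree exactly $|T(\str Q)|\cdot|\mathrm{Aut}(\str Q)|$ in $\str P$.
\end{theorem}

The proof in~\cite{full} codes $\str P$ by an infinite poset-type, develops a refinement of the Carlson--Simpson theorem for the upper bound, and obtains the lower bound by iterating the upper-bound theorem. We need none of these three steps. In Section~\ref{sec:hist} we define \emph{histories}, which for a finite order are the maximal chains of its approximations. The four moves become a single covering relation, and a history of $\str P$ is obtained just by refining a chain. Section~\ref{sec:lower} proves the lower bound by a product construction. Section~\ref{sec:upper} proves the upper bound from the dual Ramsey theorem~\cite{cs} in its original form, which is the only result we quote. Definition~\ref{def:type} returns only in Section~\ref{sec:types}, where we check that $\str Q$ has $|T(\str Q)|\cdot|\mathrm{Aut}(\str Q)|$ histories.

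Several ingredients come from earlier work. It is remarked in~\cite[Section~3]{full} that a level of a poset-type approximates an order from below and from above, and our axioms are modelled on the properties listed there. Shrinking sets of candidates step by step is the scheme of the lower bounds in~\cite{lsv,abstract}. The coding in Lemma~\ref{lem:code} adapts that of Hubi\v cka~\cite{hubicka}, whose embedding types also record first occurrences; Ma\v sulovi\'c~\cite{cantor} uses rigid surjections in the same way to get non-sharp bounds for the Cantor set. The sorting in Lemma~\ref{lem:sort} is a two-sided version of the ordering of down-sets in Ma\v sulovi\'c's proof~\cite{preadj} of the Ramsey property of finite partial orders with linear extensions. What we add is the description by maximal chains, the product construction, and the observation that listing \emph{all} cuts at every stage makes the first-occurrence bound sharp.

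\section{Approximations and histories}\label{sec:hist}

We describe partial knowledge of an order by an inner relation $I$ (``certainly $a\leq b$'') and an outer relation $O$ (``possibly $a\leq b$'').

\begin{definition}\label{def:approx}
An \emph{approximation} of a partial order $\str A=(A,\leq)$ is a pair $\alpha=(I,O)$ of binary relations on $A$ such that
\begin{enumerate}[label=(\roman*)]
\item $I\subseteq{\leq}\subseteq O$ and $O$ is transitive,
\item\label{closed} $x\rO a\rI b\rO y$ implies $x\rI y$,
\item the equivalence $O\cap O^{-1}$ has finitely many classes.
\end{enumerate}
These are the \emph{classes} of $\alpha$, and a \emph{block} is a product $B\times C$ of two classes, possibly equal. A pair is \emph{settled} if it lies in $I$ or outside $O$. A vertex $a$ is \emph{finished} if $a\rI a$.
\end{definition}

An approximation is determined by its settled pairs, and both $I$ and $O$ are unions of blocks. By~\ref{closed}, every pair containing a finished vertex is settled; in particular, such a vertex is alone in its class.

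For approximations $\alpha=(I,O)$ and $\alpha'=(I',O')$, write $\alpha\leq\alpha'$ if $I\subseteq I'$ and $O\supseteq O'$. In this case $I$ and $O$ are unions of blocks of $\alpha'$, so only finitely many approximations lie below $\alpha'$. As usual, $\alpha'$ \emph{covers} $\alpha$ if $\alpha<\alpha'$ and nothing lies strictly between them.

\begin{definition}
A \emph{history} of $\str A$ is a finite or infinite sequence of approximations starting with $(\emptyset,A^2)$, in which each further term covers the preceding one and each pair is eventually settled.
\end{definition}

For finite $\str A$, the histories are exactly the maximal chains of approximations, and they end with $(\leq,\leq)$.

\begin{example}
A history of the chain $1<2<3$ begins by separating $1$ from $\{2,3\}$ or, symmetrically, $3$ from $\{1,2\}$. In the first case, when $2$ and $3$ are separated, $I$ is one of $\emptyset$, $\{12,13\}$ and $\{11,12,13\}$. The remaining pairs can then enter $I$ in $16$, $8$ and $2$ orders, respectively. This gives $2(16+8+2)=52$ histories, the number of types found by computer in~\cite{full}.
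\end{example}

\begin{lemma}\label{lem:cover}
Let $\alpha<\alpha'$, and let $N$ be the set of pairs settled by $\alpha'$ but not by $\alpha$. Then $\alpha'$ covers $\alpha$ if and only if $N$ is a single block of $\alpha'$.
\end{lemma}
\begin{proof}
The settled pairs of any approximation below $\alpha'$ form a union of blocks of $\alpha'$. This proves the ``if'' part and shows that $N$ is a nonempty union of such blocks.

Suppose that $\alpha'=(I',O')$ covers $\alpha=(I,O)$. The approximation $(I,O')$ lies between them, so $O=O'$ or $I=I'$. Call $(x,y)$ \emph{wider} than $(a,b)$ if $x\mathrel{O'}a$ and $b\mathrel{O'}y$. This is a preorder whose equivalence classes are the finitely many blocks of $\alpha'$. Choose $(a,b)$ maximally wide in $N$, and let $W$ be the set of all pairs wider than $(a,b)$.

If $O=O'$, then $W\subseteq I'$, and $(I\cup W,O)$ is an approximation strictly above $\alpha$ and at most $\alpha'$. So it equals $\alpha'$. If $I=I'$, then $W\subseteq O$ and $O'\cup W$ is transitive, so $(I,O'\cup W)$ is an approximation strictly below $\alpha'$ and at least $\alpha$. So it equals $\alpha$. In both cases $N\subseteq W$, and by maximality $N$ is the block of $(a,b)$.
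\end{proof}

Thus in each step of a history one block $B\times C$ either enters $I$ or leaves $O$. Two vertices can be separated in this step only if one lies in $B$ and the other in $C$. Hence the classes stay the same, unless $B\cup C$ was a class and $B\times C$ leaves $O$, in which case this class alone splits into $B$ and $C$.

Given a map $e\colon A\to P$ and a pair $\beta$ of relations on $P$, or of subsets of $P$, let $e^*\beta$ be the pair of their preimages. Given a history $H=(\beta_n)$ of $\str P$, let $e^*H$ be the sequence $(e^*\beta_n)$ with repetitions deleted.

\begin{lemma}\label{lem:hist}
The order $\str P$ has a history. If $H$ is a history of $\str P$ and $e\in\binom{\str P}{\str A}$, then $e^*H$ is a history of $\str A$.
\end{lemma}
\begin{proof}
For a finite set $F\subseteq P$, put $a\rI b$ if $a\leq z\leq b$ for some $z\in F$. Put $a\rO b$ if every $z\in F$ satisfies $z\leq a\Rightarrow z\leq b$ and $b\leq z\Rightarrow a\leq z$. This is an approximation with at most $4^{|F|}$ classes, in which all vertices of $F$ are finished. It increases with $F$ and equals $(\emptyset,P^2)$ for $F=\emptyset$. Let $F$ run through the initial segments of an enumeration of $P$. Since intervals between approximations are finite, the resulting chain can be refined to a history.

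Preimages of approximations under an embedding are approximations, and the preimage of a block is a block or is empty. So the second claim follows from Lemma~\ref{lem:cover}.
\end{proof}

From now on, $\str Q$ is a finite partial order and $H=(\beta_n)_{n\in\omega}$ is an arbitrary history of $\str P$. (It is infinite, since an approximation has only finitely many finished vertices.)

\section{The lower bound}\label{sec:lower}

We show that the colouring $e\mapsto e^*H$ takes all possible values on every copy of $\str P$.

\begin{theorem}\label{thm:lower}
For every $f\in\binom{\str P}{\str P}$, each history of $\str Q$ equals $(f\circ e)^*H$ for some $e\in\binom{\str P}{\str Q}$.
\end{theorem}

We use the following folklore fact.

\begin{observation}\label{obs:indiv}
If a copy of $\str P$ is divided into finitely many parts, then one of the parts contains a copy of $\str P$.
\end{observation}
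\begin{proof}
It suffices to treat two parts. The copy contains $P\times P$ with the lexicographic partial order. Either some $\{x\}\times P$ lies in the first part, or we can pick a vertex of the second part from each $\{x\}\times P$. Either way we get a copy of $\str P$.
\end{proof}

Given an approximation $\alpha=(I,O)$ of $\str Q$, define a relation on $Q\times P$ by
\[
(a,x)\leq_\alpha(b,y)\quad\iff\quad a\rI b\ \text{ or }\ (a\rO b\text{ and }x\leq y).
\]
By Definition~\ref{def:approx} this is a preorder. A \emph{realisation} of $\alpha$ is a map $g\colon Q\times P\to P$ such that $g(a,x)\leq g(b,y)$ if and only if $(a,x)\leq_\alpha(b,y)$. Realisations exist, because the quotient partial order embeds into $\str P$. A \emph{selector} of $g$ is any map $e\colon Q\to P$ of the form $e(a)=g(a,x_a)$, where $x_a\in P$.

\begin{lemma}\label{lem:advance}
If $g$ realises $\alpha$ and $\alpha\leq\alpha'$, then $\alpha'$ has a realisation whose selectors are all selectors of $g$.
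\end{lemma}
\begin{proof}
Let $\alpha=(I,O)$. Take any realisation $k$ of $\alpha'$ and put $g'(a,x)=g(a,k(a,x))$. Then $g'(a,x)\leq g'(b,y)$ holds if and only if either $a\rI b$, or both $a\rO b$ and $(a,x)\leq_{\alpha'}(b,y)$. Since
\[
a\rI b\ \Longrightarrow\ (a,x)\leq_{\alpha'}(b,y)\ \Longrightarrow\ a\rO b,
\]
this is equivalent to $(a,x)\leq_{\alpha'}(b,y)$.
\end{proof}

\begin{lemma}\label{lem:record}
If $g$ realises $\alpha$, then there are $n\in\omega$ and a realisation $g'$ of $\alpha$ such that every selector $e$ of $g'$ is a selector of $g$ and satisfies $e^*\beta_n=\alpha$.
\end{lemma}
\begin{proof}
Choose $t\in P$ with a copy of $\str P$ below it, and choose $n$ so that the vertices $g(a,t)$, $a\in Q$, are finished in $\beta_n$. Write $\alpha=(I,O)$ and $\beta_n=(I_n,O_n)$. By Observation~\ref{obs:indiv} there is a copy $P'$ of $\str P$ below $t$ such that, for each $a\in Q$, the set $g[\{a\}\times P']$ lies in one class of $\beta_n$.

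Fix $a,b\in Q$ and consider the pairs $(g(a,x),g(b,y))$ with $x,y\in P'$. They lie in one block of $\beta_n$, so each of $I_n$ and $O_n$ contains all or none of them.
\begin{itemize}
\item If $a\rI b$, then $g(a,x)\leq g(a,t)\leq g(b,y)$. As $g(a,t)$ is finished, the pairs lie in $I_n$.
\item If the pairs lie in $I_n$, then $g(a,x)\leq g(b,y)$ even when $x\not\leq y$. Hence $a\rI b$.
\item If $a\rO b$, then $g(a,x)\leq g(b,x)$, so the pairs lie in $O_n$.
\item If the pairs lie in $O_n$, then $g(a,x)\mathrel{O_n}g(b,y)\leq g(b,t)$. As $g(b,t)$ is finished, we get $g(a,x)\leq g(b,t)$. Hence $a\rO b$.
\end{itemize}
So we can take $g'(a,x)=g(a,j(x))$, where $j$ is an isomorphism from $\str P$ onto $P'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $f^*H$ is a history of $\str P$ and $(f\circ e)^*H=e^*(f^*H)$, we may assume that $f$ is the identity. Let $\alpha_0<\dots<\alpha_m$ be a history of $\str Q$. Start with any realisation of $\alpha_0$ and apply Lemmas~\ref{lem:record} and~\ref{lem:advance} alternately. We obtain numbers $n_0,\dots,n_m$ and a realisation of $\alpha_m$ whose selectors $e$ satisfy $e^*\beta_{n_i}=\alpha_i$ for all $i\leq m$. Take one such $e$.

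The order of $\str P$ lies between the two relations of $\beta_{n_m}$, and the preimage of each of them is the order of $\str Q$. So $e$ is an embedding. The chain $e^*H$ contains the maximal chain $\alpha_0<\dots<\alpha_m$ and therefore equals it.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every finite colouring $\chi$ of $\binom{\str P}{\str Q}$ there is $f\in\binom{\str P}{\str P}$ such that, for $e\in\binom{\str P}{\str Q}$, the colour $\chi(f\circ e)$ depends only on $e^*H$.
\end{theorem}

For $1\leq m\leq\omega$, a surjection $s\colon\omega\to m$ is \emph{rigid} if its values make their first appearances in increasing order. Let $\mathcal R_m$ be the set of these surjections, with the topology of pointwise convergence. They correspond to the partitions of $\omega$ into $m$ parts, and composition corresponds to coarsening.

\begin{theorem}[Dual Ramsey theorem, Carlson and Simpson {\cite[Theorem~1.2]{cs}}]\label{thm:cs}
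Let $m$ be finite. For every Borel colouring of $\mathcal R_m$ with finitely many colours there is $r\in\mathcal R_\omega$ such that $\{s\circ r:s\in\mathcal R_m\}$ is monochromatic.
\end{theorem}

We need this only for locally constant colourings. To apply it, we describe embeddings by sequences.

A \emph{cut} of an approximation $(I,O)$ of $\str A$ is a pair $(D,U)$ of possibly empty subsets of $A$ such that $D$ is closed downwards under $O$, $U$ is closed upwards under $O$, and $D\times U\subseteq I$. Both sets are unions of classes, so an approximation has finitely many cuts. A \emph{cut of $\str A$} is defined in the same way with $\leq$ in place of $I$ and $O$. Every cut of an approximation is a cut of $\str A$.

A sequence $c=(D_j,U_j)_{j\in\omega}$ of cuts of $\str A$ is \emph{complete} if every vertex lies in some $D_j\cap U_j$. The $j$th \emph{code} of a vertex $a$ is
\[
\L\L\text{ if }a\in D_j\setminus U_j,\qquad
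\R\R\text{ if }a\in U_j\setminus D_j,\qquad
\L\R\text{ if }a\in D_j\cap U_j,\qquad
\X\X\text{ otherwise.}
\]
Let $\varphi_c(a)\in\Sigma^*$ be the concatenation of the codes of $a$ up to and including the first code $\L\R$. For an embedding $e$ into $\str A$ we have $\varphi_c\circ e=\varphi_{e^*c}$, where $e^*c$ is obtained by taking preimages term by term, keeping repetitions.

\begin{lemma}\label{lem:code}
If $c$ is complete, then $\varphi_c$ embeds $\str A$ into $(\Sigma^*,\preceq)$.
\end{lemma}
\begin{proof}
If $\varphi_c(a)\preceq\varphi_c(b)$, then a witness, or the last code if the words are equal, gives $j$ with $a\in D_j$ and $b\in U_j$. Hence $a\leq b$.

Conversely, let $a<b$. If $b\in D_j$, then the $j$th code of $a$ is $\L\L$. If $a\in U_j$, then the $j$th code of $b$ is $\R\R$. Otherwise $a$ has code $\L\L$ or $\X\X$, and $b$ has code $\X\X$ or $\R\R$. So no letter of $\varphi_c(a)$ exceeds the corresponding letter of $\varphi_c(b)$. Where the shorter word ends, the two codes are $(\L\L,\L\R)$ or $(\L\R,\R\R)$, and this provides a witness.
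\end{proof}

Next we sort the cuts of each term of a history. Say that $a$ is \emph{left of} $b$ if some term $(I,O)$ of the history has $a\rO b$ but not $b\rO a$. This relation is asymmetric, since $O$ only shrinks. By induction it orders the classes of each term linearly: when a class splits because $B\times C$ leaves $O$, its place is taken by $C$ followed by $B$. Directly from the definition, $a$ is left of $b$ in $e^*H$ if and only if $e(a)$ is left of $e(b)$ in $H$.

For distinct cuts of the same term, let $(D,U)$ precede $(D',U')$ if the rightmost class in the symmetric difference $D\mathbin\triangle D'$ lies in $D'$, or if $D=D'$ and the leftmost class in $U\mathbin\triangle U'$ lies in $U'$. This lexicographic rule defines a linear order extending componentwise inclusion. The \emph{list} of the term consists of all its cuts in this order.

\begin{lemma}\label{lem:sort}
Let $e\in\binom{\str P}{\str Q}$. If we apply $e^*$ to the list of $\beta_n$ and keep only first occurrences, we obtain the list of the term $e^*\beta_n$ of the history $e^*H$.
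\end{lemma}
\begin{proof}
Regard $e$ as an inclusion and write $\beta_n=(I,O)$. The trace on $Q$ of a cut of $\beta_n$ is a cut of $e^*\beta_n$. Conversely, given a cut $(D,U)$ of $e^*\beta_n$, let ${\downarrow}D$ and ${\uparrow}U$ be the downward and upward closures under $O$ in $P$. By Definition~\ref{def:approx}\ref{closed}, $({\downarrow}D,{\uparrow}U)$ is a cut of $\beta_n$. It has trace $(D,U)$ and is contained in every cut with this trace, so it is the first such cut.

It remains to see that taking closures preserves the order of cuts. Let $D\neq D'$, and let $C$ be the rightmost class in ${\downarrow}D\mathbin\triangle{\downarrow}D'$, say $C\subseteq{\downarrow}D'$. Take $x\in C$ and $d\in D'$ with $x\rO d$. Since $x\notin{\downarrow}D$, also $d\notin{\downarrow}D$. If $d$ were outside $C$, then $x$ would be left of $d$, contrary to the choice of $C$. So $d\in C$. Therefore $C\cap Q$ is the rightmost class in $D\mathbin\triangle D'$, and it lies in $D'$. The argument for the second components is symmetric.
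\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $c$ be the concatenation of the lists of $\beta_0,\beta_1,\dots$. It is complete, because $({\downarrow}\{a\},{\uparrow}\{a\})$ is a cut of any term in which $a$ is finished.

Let $m$ be the number of cuts of $\str Q$, and let $\Pi$ be the set of bijections from $m$ onto the set of these cuts. For $e\in\binom{\str P}{\str Q}$ we have $e^*\beta_n=(\leq,\leq)$ for large $n$, so by Lemma~\ref{lem:sort} every cut of $\str Q$ occurs in $e^*c$. Hence
\[
e^*c=\pi_e\circ s_e,
\]
where $\pi_e\in\Pi$ enumerates the cuts in order of first occurrence and $s_e\in\mathcal R_m$. By the same lemma, $\pi_e$ is obtained by concatenating the lists of the terms of $e^*H$ and keeping first occurrences. Thus \emph{$\pi_e$ depends only on $e^*H$}.

Fix an embedding $h\colon(\Sigma^*,\preceq)\to\str P$. For $\pi\in\Pi$ and $s\in\mathcal R_m$, the sequence $\pi\circ s$ contains every cut of $\str Q$ and so is complete. Colour $s$ by the tuple
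\[
\bigl(\chi(h\circ\varphi_{\pi\circ s})\bigr)_{\pi\in\Pi}.
\]
This finite colouring is locally constant, since the colour is determined by any initial segment of $s$ containing all $m$ values. Let $r$ be given by Theorem~\ref{thm:cs}, and let $(k_\pi)_{\pi\in\Pi}$ be the common colour of the surjections $s\circ r$. The sequence $c\circ r$ is complete, so $f=h\circ\varphi_{c\circ r}$ belongs to $\binom{\str P}{\str P}$. For every $e\in\binom{\str P}{\str Q}$,
\[
\chi(f\circ e)=\chi(h\circ\varphi_{(e^*c)\circ r})=\chi(h\circ\varphi_{\pi_e\circ s_e\circ r})=k_{\pi_e}.\qedhere
\]
\end{proof}

\section{Histories and poset-types}\label{sec:types}

By Theorems~\ref{thm:lower} and~\ref{thm:upper}, the big Ramsey degree of $\str Q$ in $\str P$ is the number of histories of $\str Q$. The following finite statement therefore completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:count}
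The order $\str Q$ has exactly $|T(\str Q)|\cdot|\mathrm{Aut}(\str Q)|$ histories.
\end{proposition}

For words of equal length, write $u\tleq v$ if $u_i\leq v_i$ for all $i$, and $u\tlt v$ if moreover $u\neq v$. Then $u\tlt v$ is equivalent to the conjunction of $u\lexlt v$ and $u\not\perp v$. So the conditions in Definition~\ref{def:type} read as follows:
\begin{itemize}
\item ``$v\lexlt w$ are unrelated'' means that $v\tlt w$ and $v\not\prec w$;
\item (A) means that no word $u$ of the level satisfies $v\tlt u\tlt w$;
\item (B1) and (B2) mean that $u\tlt v\Rightarrow u\prec w$ and $w\tlt u\Rightarrow v\prec u$.
\end{itemize}
The definition of $\prec$ also gives
\begin{equation}\label{eq:absorb}
u\tleq v\prec w\ \text{ or }\ u\prec v\tleq w\quad\Longrightarrow\quad u\prec w.
\end{equation}
The \emph{parent} of a word is obtained by deleting its last letter. The next lemma verifies the effect of the moves described in~\cite{abstract}.

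\begin{lemma}\label{lem:moves}
After a move, two words are in the relation $\tleq$, or in the relation $\prec$, if and only if their parents are, with exactly these exceptions: $w\R\not\tleq w\X$ after Branching, $v\R\not\tleq w\X$ after New~$\perp$, and $v\L\prec w\R$ after New~$\preceq$.
\end{lemma}
\begin{proof}
The listed exceptions clearly occur. In general, a change happens only when $x\tleq y$ and either $x$ receives a larger letter than $y$, or $x\not\prec y$ and they receive $\L$ and $\R$, respectively. This settles Leaf and Branching.

New $\perp$ appends no $\L$. Suppose that $x\tlt y$, that $x$ receives $\R$ and that $y$ receives $\X$. Then $v\lexleq x\lexlt y\lexleq w$ and $v\tleq x$. So $v\tlt y$, and since $y$ receives $\X$, we have $y=w$. Now (A) gives $x=v$.

New $\preceq$ appends $\L$ exactly to the words $x\tleq v$, and $\R$ exactly to the words $y$ with $w\tleq y$. So $\tleq$ is preserved. For such $x$ and $y$, conditions (B1), (B2) and \eqref{eq:absorb} show that $x\prec y$ already holds unless $(x,y)=(v,w)$.
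\end{proof}

The pair lost by $\tleq$ is never in $\prec$, and the pair gained by $\prec$ is in $\tleq$. By induction, $\prec$ is contained in $\tleq$ on every level of a poset-type.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
A \emph{labelled type} is a poset-type $S$ together with an isomorphism $\str Q\to(L(S),\preceq)$. There are $|T(\str Q)|\cdot|\mathrm{Aut}(\str Q)|$ labelled types, and we put them in bijection with the histories.

Say that a map $p$ \emph{represents} an approximation $(I,O)$ of $\str Q$ if its domain is the set of unfinished vertices, its values are words of a common length, and on its domain
\[
a\rI b\iff p(a)\prec p(b),\qquad a\rO b\iff p(a)\tleq p(b).
\]
The fibres of $p$ are then the classes of unfinished vertices. Since pairs containing a finished vertex are settled, $p$ determines the approximation.

\medskip\noindent\emph{From a labelled type to a history.}
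Identify $Q$ with $L(S)$, and let $S_m$ be the first empty level. Write $a|_i$ for the initial segment of $a$ of length $\min(i,|a|)$. For $i\leq m$ define $\alpha_i=(I_i,O_i)$ by
\begin{align*}
I_i&=\{(a,b):a|_i\prec b|_i\}\cup\{(a,a):|a|<i\},\\
O_i&=I_i\cup\{(a,b):|a|,|b|\geq i\text{ and }a|_i\tleq b|_i\}.
\end{align*}
Clearly $I_i\subseteq{\preceq}$, and $O_i$ is reflexive. Let $a\prec b$ and $k=\min(|a|,|b|)$, so that $a|_k\prec b|_k$. If $k<i$, then $(a,b)\in I_i$. Otherwise $a|_k\tleq b|_k$ gives $(a,b)\in O_i$. Thus ${\preceq}\subseteq O_i$. Transitivity of $O_i$ and Definition~\ref{def:approx}\ref{closed} follow from \eqref{eq:absorb} and the transitivity of $\prec$ and $\tleq$.

So $\alpha_i$ is an approximation. It is represented by the map $p_i(a)=a|_i$, defined for $|a|\geq i$, whose range is $S_i$. Moreover $\alpha_0=(\emptyset,Q^2)$ and $\alpha_m=(\preceq,\preceq)$. Let $[u]$ be the set of leaves having $u$ as an initial segment. By Lemma~\ref{lem:moves}, the only change from $\alpha_i$ to $\alpha_{i+1}$ is the following.
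\begin{center}
\begin{tabular}{ll}
Leaf at $w$: & $[w]\times[w]$ enters $I$,\\
Branching at $w$: & $[w\R]\times[w\X]$ leaves $O$,\\
New $\perp$ at $v,w$: & $[v]\times[w]$ leaves $O$,\\
New $\preceq$ at $v,w$: & $[v]\times[w]$ enters $I$.
\end{tabular}
\end{center}
In the first row $[w]=\{w\}$, and all other pairs containing $w$ are already settled in $\alpha_i$, because $w$ is related to all other words of $S_i$. By Lemma~\ref{lem:cover}, $(\alpha_i)_{i\leq m}$ is a history.

\medskip\noindent\emph{From a history to a labelled type.}
Given a history $\alpha_i=(I_i,O_i)$, $i\leq m$, we construct maps $p_i$ representing $\alpha_i$, with ranges $S_i$. Let $p_0$ send every vertex to the empty word. Suppose that $p_i$ is defined and $i<m$. Let $B\times C$ be the block settled in the next step. It is unsettled in $\alpha_i$, so $p_i$ sends $B$ and $C$ to words $v$ and $w$ with $v\tleq w$ and $v\not\prec w$. If $v\neq w$, then $v\lexlt w$ are unrelated and no class splits, so $B$ and $C$ are the whole fibres of $v$ and $w$. There are four cases.
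\begin{enumerate}
\item \emph{$v=w$ and the block enters $I$.} No class splits, so $B=C$ is the fibre of $w$. By antisymmetry it is a single vertex $a$, which becomes finished. All other pairs containing $a$ must then be settled already in $\alpha_i$, so $w$ is related to all other words of $S_i$. Apply Leaf at $w$.
\item \emph{$v=w$ and the block leaves $O$.} The fibre of $w$ splits into $B$ and $C$. Apply Branching at $w$, sending $B$ to $w\R$ and $C$ to $w\X$.
\item \emph{$v\neq w$ and the block leaves $O$.} Transitivity of $O_{i+1}$ gives (A). Apply New $\perp$ at $v,w$.
\item \emph{$v\neq w$ and the block enters $I$.} Definition~\ref{def:approx}\ref{closed} for $\alpha_{i+1}$ gives (B1) and (B2), since no pair outside $B\times C$ enters $I$. Apply New $\preceq$ at $v,w$.
\end{enumerate}
Define $p_{i+1}$ by extending the word of each vertex as the move prescribes, dropping $a$ from the domain in the first case. By Lemma~\ref{lem:moves}, $p_{i+1}$ represents $\alpha_{i+1}$.

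The map $p_m$ is empty, so $S=\bigcup_i S_i$ is a poset-type. Sending each vertex $a$ to its last word $\iota(a)$ is a bijection $\iota\colon Q\to L(S)$. Given $a\neq b$, let $i$ be the last index for which both lie in the domain of $p_i$. By the first case $(a,b)$ is settled in $\alpha_i$, and the shorter of $\iota(a),\iota(b)$ has length $i$. Hence
\[
a\leq b\iff(a,b)\in I_i\iff p_i(a)\prec p_i(b)\iff\iota(a)\prec\iota(b).
\]
Thus $(S,\iota)$ is a labelled type. Its history is the given one, since $p_i$ determines $\alpha_i$.

Finally, the four rows of the table fall under the four cases, in the same order. By induction on $i$, every labelled type with this history therefore has the maps $p_i$ just constructed, and so equals $(S,\iota)$.
\end{proof}

\end{document}
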